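\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thdef}[thm]{Theorem--Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\GD}{\mathcal{GD}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Bib}{\mathcal{B}}
\newcommand{\gZ}{\langle Z\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Bibundles as fractions]{Bibundles as fractions:\\ a proof by Yoneda's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nous donnons une d\'emonstration courte du calcul de fractions simplifi\'e de
J.~Pradines pour les groupo\"ides diff\'erentiables. Les classes de bifibr\'es
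forment un pr\'efaisceau qui inverse les \'equivalences surmersives, et
l'argument de Yoneda montre qu'il est repr\'esentable dans la cat\'egorie de
fractions. L'existence et l'unicit\'e des fractions irr\'eductibles s'en
d\'eduisent par un changement de base.

We give a short proof of J.~Pradines's simplified calculus of fractions for
smooth groupoids. The classes of bibundles form a presheaf which inverts the
surmersive equivalences, and Yoneda's argument shows that it is representable in
the category of fractions. Existence and uniqueness of irreducible fractions
then follow from one base change.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This note is about the main theorem of J.~Pradines's paper \cite{P89}
(Proposition 10.3 and Theorem--Definition 10.1 in the arXiv numbering). The
theorem describes the category obtained from smooth groupoids by inverting the
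surmersive equivalences. Each arrow is represented by a unique irreducible
fraction. The irreducible fractions are the generalized morphisms, or bibundles,
of Haefliger \cite{H} and Hilsum--Skandalis \cite{HS}. The functors which become
invertible are exactly the smooth equivalences. In \cite{P89} the argument is
only outlined, and it rests on a theory of quotients of smooth groupoids
developed elsewhere.

Detailed treatments of the link between fractions and bibundles have appeared
since \cite{MM,L,dH,MZ}. Those known to us first construct a category, either of
bibundles under the tensor product or of spans modulo an equivalence relation.
They verify its axioms, and then compare it with the localization.

Here we construct no category. The abstract localization exists for formal
reasons, and we compute its arrows directly. For a fixed target $G$, bibundles
can be pulled back along functors, and they descend along surmersive
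equivalences. Their classes therefore form a presheaf on the localization. Three
identities, each checked by one formula, show that the unit bibundle of $G$ is a
universal element of this presheaf. Sections \ref{sec:bib} and \ref{sec:yoneda}
contain the whole identification of fractions with bibundles. It uses no
composition of bibundles, no Gabriel--Zisman conditions, no weak fibred product
and no quotient theorem.

The rest of the theorem is obtained in Section \ref{sec:mero}. Every fraction
maps to the action groupoid of its bibundle, and Pradines's conditions of
cotransversality and irreducibility say that this map is respectively a
surmersion and a diffeomorphism on the bases. Invertibility is tested on germs.
As an illustration we recover the reflection onto discrete plurigroups with
which \cite{P89} ends.

Apart from elementary facts on submersions and coverings, the only result we
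quote is the existence of the abstract localization. The ingredients are
classical and are credited in the Appendix. What we have not found elsewhere is
this way of assembling them. Like \cite{P89}, we deal with categories, and we do
not recover the bicategorical refinements of \cite{R,MZ}.

\section{Smooth groupoids and smooth equivalences.}\label{sec:equiv}

Manifolds are finite dimensional and need not be Hausdorff. A \emph{surmersion}
is a surjective submersion, that is, a smooth surjection with a local section
through every point of its source. Surmersions are stable under composition and
base change, and a bijective one is a diffeomorphism. If $s$ is a surmersion,
then:
\begin{itemize}
\item[(S1)] a map $\varphi$ is smooth (a surmersion) iff $\varphi s$ is;
\item[(S2)] a smooth map is a surmersion (a diffeomorphism) iff its base change
along $s$ is.
\end{itemize}

A smooth groupoid $G$ has a base $G_0$ and source and target surmersions
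$\alpha,\beta$. The product $g'g$ is defined when $\alpha g'=\beta g$. The
category of smooth functors is denoted by $\GD$. For $f:H\to G$ in $\GD$, with
object map $f_0$, put $W(f)=\{(x,g)\in H_0\times G:\alpha g=fx\}$ and
\[
A(f):H\to W(f),\quad h\mapsto(\alpha h,fh);\qquad
\varepsilon(f):W(f)\to G_0,\quad (x,g)\mapsto\beta g .
\]
If $\varepsilon(f)$ is a surmersion, for instance if $f_0$ is one, the arrows of
the induced groupoid $f_0^*G=\{(x',g,x)\mid g:fx\to fx'\}$ form a manifold,
namely the fibred product of $f_0$ and $\varepsilon(f)$.

\begin{defn}[\cite{P89}]
The functor $f$ is an \emph{exactor} (an \emph{actor}) if $A(f)$ is a surmersion
(a diffeomorphism). It is a (\emph{smooth}) \emph{equivalence} if
$\varepsilon(f)$ is a surmersion and
\[
T(f):H\to f_0^*G,\qquad h\mapsto(\beta h,fh,\alpha h)
\]
is a diffeomorphism. An equivalence is an \emph{$s$-equivalence} if $f_0$ is a
surmersion, and an \emph{$i$-equivalence} if $f$ is an embedding.
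\end{defn}

An $s$-equivalence $q:K\to H$ is thus, up to isomorphism, the projection
$q_0^*H\to H$ for an arbitrary surmersion $q_0$. We write $[x',h,x]$ for the
unique arrow $x\to x'$ of $K$ over $h$. It depends smoothly on $(x',h,x)$. The
kernel $\Ker q$, made of the arrows $[x',1,x]$, is identified with
$K_0\times_{H_0}K_0$. This description gives three rules.
\begin{itemize}
\item[(E1)] If $q$ is an $s$-equivalence and $k_0$ a surmersion, then $k$ is an
$s$-equivalence iff $qk$ is, since $k_0^*q_0^*H=(q_0k_0)^*H$.
\item[(E2)] If $n:L\to G$ is an $s$-equivalence and $p:K\to G$ is in $\GD$, then
$K\times_GL\to K$ is an $s$-equivalence, since $K\times_GL$ is induced from $K$
along $K_0\times_{G_0}L_0\to K_0$.
\item[(E3)] If $k$ is an $s$-equivalence, then $f$ is an exactor iff $fk$ is.
Indeed $A(k)$ is a base change of $k_0$, hence a surmersion, and $A(fk)$ is
$A(k)$ followed by the base change of $A(f)$ along the surmersion
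$W(fk)\to W(f)$.
\end{itemize}

For a pointed manifold $Z$, let $G\gZ$ be the ordinary groupoid of germs, at the
base point, of smooth maps $Z\to G$. It is functorial in $G$.

\begin{prop}\label{germs}
A smooth functor $f:H\to G$ is a smooth equivalence iff $f\gZ:H\gZ\to G\gZ$ is
an equivalence of ordinary groupoids for every $Z$. In particular smooth
equivalences have the two-out-of-three property.
\end{prop}

\begin{proof}
If $f$ is an equivalence, then $f\gZ$ is fully faithful because $T(f)$ is a
diffeomorphism, and essentially surjective because $\varepsilon(f)$ has local
sections.

Conversely, let $y\in G_0$. Essential surjectivity for $Z=(G_0,y)$, applied to
the identity germ, gives a germ of section $(\sigma,\lambda)$ of
$\varepsilon(f)$ at $y$. Let $(x,g)$ be any point of $W(f)$ over $y$. Fullness
for $Z$ a point gives $h:\sigma(y)\to x$ with $fh=g^{-1}\lambda(y)$. As $\alpha$
is a submersion, there is a germ $\eta$ with $\alpha\eta=\sigma$ and
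$\eta(y)=h$. Then $(\beta\eta,\lambda\cdot(f\eta)^{-1})$ is a germ of section
through $(x,g)$. So $\varepsilon(f)$ is a surmersion.

Full faithfulness now says that every germ with values in $f_0^*G$ lifts
uniquely through $T(f)$. Applied to points, this shows that $T(f)$ is bijective.
Applied to the germs of the identity of $f_0^*G$, it shows that the inverse is
smooth.
\end{proof}

\section{Bibundles and their descent.}\label{sec:bib}

\begin{defn}
A \emph{bibundle} from $H$ to $G$ is a manifold $P$ with a smooth left action of
$H\times G$ along a map $(a,b):P\to H_0\times G_0$, such that $a$ is a
surmersion and
\[
G\times_{G_0}P\to P\times_{H_0}P,\qquad(g,\xi)\mapsto(g\xi,\xi)
\]
is a diffeomorphism. Here $g\xi=(1,g)\xi$, and likewise $h\xi=(h,1)\xi$. The
inverse is written $(\xi',\xi)\mapsto(\xi'/\xi,\xi)$. The set of isomorphism
classes of bibundles from $H$ to $G$ is denoted by $\Bib(H,G)$.
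\end{defn}

Putting $\xi g=g^{-1}\xi$ gives the usual Haefliger--Hilsum--Skandalis
morphisms. A smooth equivariant map $\theta:P\to P'$ of bibundles is always an
isomorphism. Indeed a local section $\sigma:V\to P$ of $a$ and its image
$\theta\sigma$ identify both $P|_V$ and $P'|_V$ with $G\times_{G_0}V$, and
$\theta$ becomes the identity.

The \emph{unit bibundle} $U_G$ from $G$ to $G$ is the manifold $G$, with
$a=\alpha$, $b=\beta$ and $(h,g)\xi=g\xi h^{-1}$. The \emph{pullback} of $P$
along $f:H'\to H$ is
\[
f^*P=H'_0\times_{H_0}P,\qquad (h',g)(x,\xi)=(\beta h',(fh',g)\xi).
\]
This makes $\Bib(-,G)$ a presheaf on $\GD$. Note that for $f:H\to G$ we have
$f^*U_G=W(f)$, with $b=\varepsilon(f)$.

\begin{prop}\label{descent}
If $q:K\to H$ is an $s$-equivalence, then $q^*:\Bib(H,G)\to\Bib(K,G)$ is
bijective. Its inverse is $Q\mapsto Q/\Ker q$, and the projection
$\pi:Q\to Q/\Ker q$ is a surmersion.
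\end{prop}

\begin{proof}
Let $P$ be the set $Q/\Ker q$. It lies over $H_0\times G_0$ and carries the
action
\[
(h,g)\pi(\xi)=\pi\bigl(([x',h,a\xi],g)\xi\bigr),
\]
where $x'$ is any point over $\beta h$. Two points in a fibre of $q_0$ are
joined by exactly one arrow of $\Ker q$. Hence each local section
$\sigma:V\to K_0$ of $q_0$ gives a $G$-equivariant bijection
$V\times_{K_0}Q\to P|_V$. Read through two such bijections, an arrow $h:v\to v'$
acts by
\[
\xi\mapsto[\sigma'(v'),h,\sigma(v)]\,\xi ,
\]
which is smooth in $(h,\xi)$. Taking $h$ to be a unit shows that these
bijections are smoothly compatible, so they make $P$ a manifold. Taking $h$
arbitrary shows that the action is smooth. The two remaining conditions on a
bibundle are local over $H_0$, and they hold for $V\times_{K_0}Q$.

In the same charts $\pi$ reads $\xi\mapsto[\sigma(qa\xi),1,a\xi]\,\xi$. So
$(a,\pi):Q\to q^*P$ is smooth and equivariant, hence an isomorphism. In
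particular $\pi$ is a base change of $q_0$, hence a surmersion. Finally, if
$Q\cong q^*P'$, then $\pi$ and the projection $Q\to P'$ are surmersions with the
same fibres. By (S1) they induce a diffeomorphism $P\to P'$, which is
equivariant.
\end{proof}

\section{The fraction of a bibundle.}\label{sec:yoneda}

By \cite[I.1]{GZ} there is (in a larger universe, if need be) a category $\Fr$
with the same objects as $\GD$, and a functor $\gamma:\GD\to\Fr$ inverting the
$s$-equivalences, through which every functor inverting them factors uniquely.
Every arrow of $\Fr$ is a composite of arrows $\gamma(f)$ and $\gamma(s)^{-1}$,
with $s$ an $s$-equivalence.

For a bibundle $P$ from $H$ to $G$, let $K(P)$ be the groupoid of the action of
$H\times G$. Its base is $P$ and its arrows are the triples
$(h,g,\xi):\xi\to(h,g)\xi$. It has two projections
\[
H\xleftarrow{\ q_P\ }K(P)\xrightarrow{\ p_P\ }G .
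\]
The functor $p_P$ is an exactor, since $A(p_P)$ is a base change of the source
map of $H$. The functor $q_P$ is an $s$-equivalence, since $a$ is a surmersion
and $T(q_P)$ has the inverse $(\xi',h,\xi)\mapsto(h,\xi'/h\xi,\xi)$. So we may
define
\[
\Phi:\Bib(H,G)\to\Fr(H,G),\qquad\Phi(P)=\gamma(p_P)\gamma(q_P)^{-1}.
\]

\begin{thm}\label{yoneda}
The map $\Phi$ is bijective. If $q$ is an $s$-equivalence, then
$\Phi(P)=\gamma(p)\gamma(q)^{-1}$ iff $q^*P\cong p^*U_G$.
\end{thm}

\begin{proof}
We have three identities:
\begin{align}
\Phi(f^*P)&=\Phi(P)\gamma(f),\label{one}\\
\Phi(U_G)&=\id_G,\label{two}\\
p_P^*U_G&\cong q_P^*P.\label{three}
\end{align}
For \eqref{one}, the functor $\bar f:K(f^*P)\to K(P)$,
$(h',g,(x,\xi))\mapsto(fh',g,\xi)$, satisfies $p_P\bar f=p_{f^*P}$ and
$q_P\bar f=fq_{f^*P}$. For \eqref{two}, the functor
$g\mapsto(g,g,1_{\alpha g})$ is a common section of the two projections of
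$K(U_G)$. For \eqref{three}, the map $(\xi,g)\mapsto(\xi,g\xi)$ is the
diffeomorphism in the definition of a bibundle. It commutes with $G$, and also
with $K(P)$: an arrow $(h,g_1,\xi)$ with target $\xi'$ sends $(\xi,g)$ to
$(\xi',gg_1^{-1})$, and $gg_1^{-1}\xi'=hg\xi$.

By Proposition \ref{descent} the presheaf $\Bib(-,G)$ extends to $\Fr$. Write
$\varphi^*$ for the action of an arrow $\varphi$ of $\Fr$, and put
$\Psi(\varphi)=\varphi^*U_G$ for $\varphi:H\to G$. The identity
$\Phi(\varphi^*P)=\Phi(P)\varphi$ holds for $\varphi=\gamma(f)$ by \eqref{one}.
It passes to inverses and composites, so it holds for every $\varphi$. Now
\eqref{two} and \eqref{three} give
\[
\Phi\Psi(\varphi)=\Phi(U_G)\varphi=\varphi,\qquad
\Psi\Phi(P)=(q_P^*)^{-1}p_P^*U_G=P .
\]
The last assertion is the formula
$\Psi(\gamma(p)\gamma(q)^{-1})=(q^*)^{-1}p^*U_G$.
\end{proof}

The groupoid $K(U_G)$ is the groupoid of commutative squares of $G$, and
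$K(f^*U_G)$ is its pullback along $f$. So for $P=f^*U_G$ the pair $(p_P,q_P)$ is
the \emph{holograph} of $f$ in the sense of \cite[\S8]{P89}. By \eqref{one} and
\eqref{two}, $\Phi(f^*U_G)=\gamma(f)$.

\begin{cor}\label{holo}
One has $\gamma(f)=\gamma(f')$ iff $f$ and $f'$ are smoothly naturally
isomorphic. The arrow $\Phi(P)$ is of the form $\gamma(f)$ iff $a:P\to H_0$ has
a smooth section.
\end{cor}

\begin{proof}
The $G$-equivariant smooth maps $f^*U_G\to f'^*U_G$ over $H_0$ are the maps
$(x,g)\mapsto(x,g\lambda(x))$ with $\lambda(x):f'x\to fx$ smooth in $x$. Such a
map is $H$-equivariant iff $\lambda$ is natural.

A section $\sigma$ of $a$ gives the section
$s(h)=[\sigma\beta h,h,\sigma\alpha h]$ of $q_P$, and then
$\Phi(P)=\gamma(p_Ps)$. Conversely $f^*U_G$ has the section $x\mapsto(x,1)$.
\end{proof}

\section{Meromorphisms and irreducible fractions.}\label{sec:mero}

By a \emph{pair} $(p,q)$ from $H$ to $G$ we mean a diagram
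$H\xleftarrow{q}K\xrightarrow{p}G$ in $\GD$ with $q$ an $s$-equivalence. Its
\emph{value} is $\gamma(p)\gamma(q)^{-1}$, and its isomorphism class is called a
\emph{fraction}. Its \emph{right multiples} are the pairs $(pk,qk)$ with $k$ an
$s$-equivalence. The restriction of $p$ to $\Ker q$ is denoted by $u$.

\begin{defn}[{\cite[\S\S9--10]{P89}}]\label{defmero}
A pair is \emph{admissible} if $p$ and $u$ are exactors (this is Pradines's
cotransversality). It is \emph{irreducible} if moreover $u$ is an actor. Two
admissible pairs are \emph{equivalent} if they have a common right multiple.

The \emph{composite} of $H\xleftarrow{q}K\xrightarrow{p}G$ and
$G\xleftarrow{n}L\xrightarrow{m}F$ is the pair $(mp',qn')$, where $n'$ and $p'$
are the projections of $K\times_GL$ to $K$ and $L$.
\end{defn}

\begin{prop}\label{reduce}
Let $(p,q)$ be a pair and $P$ a bibundle, both from $H$ to $G$.
\begin{itemize}
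\item[(i)] The value of $(p,q)$ is $\Phi(P)$ iff there is a smooth functor
$k:K\to K(P)$ with $p=p_Pk$ and $q=q_Pk$.
\item[(ii)] For any such $k$, the pair is admissible (irreducible) iff $k_0$ is
a surmersion (a diffeomorphism), that is, iff $k$ is an $s$-equivalence (an
isomorphism).
\end{itemize}
\end{prop}

\begin{proof}
(i) If $k$ exists, then $\gamma(k)=\gamma(q_P)^{-1}\gamma(q)$, so the value is
$\Phi(P)$. Conversely, Theorem \ref{yoneda} gives an isomorphism
$\theta:p^*U_G\to q^*P$. Define $k_0$ by $\theta(x,1)=(x,k_0x)$. For $c:x\to x'$
in $K$ we have $c\,(x,1)=p(c)^{-1}(x',1)$ in $p^*U_G$. Applying $\theta$ gives
$k_0x'=(qc,pc)k_0x$. So $k(c)=(qc,pc,k_0x)$ is the required functor.

(ii) The map
\[
\theta:W(u)=W(p)\to K_0\times_{H_0}P,\qquad(x,g)\mapsto(x,g\,k_0x)
\]
is a diffeomorphism, with inverse $(x,\xi)\mapsto(x,\xi/k_0x)$. For $r:x\to x'$
in $\Ker q$ we have $k_0x'=p(r)k_0x$. Hence $\theta\circ A(u)$ is the map
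\[
K_0\times_{H_0}K_0\to K_0\times_{H_0}P,\qquad(x,x')\mapsto(x,k_0x').
\]
This is the base change of $k_0$ along the surmersion $K_0\times_{H_0}P\to P$.
By (S2), $u$ is an exactor (an actor) iff $k_0$ is a surmersion (a
diffeomorphism). By (E1) this means that $k$ is an $s$-equivalence (an
isomorphism). In that case $p=p_Pk$ is an exactor, by (E3).
\end{proof}

We can now prove Pradines's theorem.

\begin{thdef}\label{main}\leavevmode
\begin{itemize}
\item[(i)] Two admissible pairs are equivalent iff they have the same value. The
classes are called \emph{meromorphisms}. Each meromorphism contains exactly one
irreducible fraction, and consists of its right multiples. The map
$P\mapsto(p_P,q_P)$ identifies $\Bib(H,G)$ with the set of irreducible fractions
from $H$ to $G$.
\item[(ii)] The composition of pairs makes the meromorphisms into a category.
Taking values is an isomorphism of this category onto $\Fr$, which sends the
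holograph of $f$ to $\gamma(f)$. Thus the holograph functor is universal among
functors inverting the $s$-equivalences.
\item[(iii)] $\gamma(f)$ is invertible iff $f$ is a smooth equivalence.
\item[(iv)] The class of an admissible pair $(p,q)$ is invertible iff $p$ is an
$s$-equivalence. It is then called a \emph{meriedric equivalence}.
\item[(v)] Two smooth groupoids are isomorphic in $\Fr$ iff they are joined by a
zigzag of $s$-equivalences. The same holds with $i$-equivalences, with smooth
equivalences, and with meriedric equivalences.
\end{itemize}
\end{thdef}

\begin{proof}
(i) By Theorem \ref{yoneda}, each arrow of $\Fr$ is $\Phi(P)$ for a unique class
$P$. By Proposition \ref{reduce}, the admissible pairs with this value are
exactly the right multiples $(p_Pk,q_Pk)$, and such a pair is irreducible iff
$k$ is an isomorphism. Any two of them have a common right multiple, given by
the fibred product over $K(P)$, by (E2). Conversely, passing to a right multiple
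does not change the value.

(ii) By (i), taking values is bijective on meromorphisms, and we have computed
the value of the holograph. With the notation of Definition \ref{defmero}, the
relation $pn'=np'$ shows that the value of a composite is the product of the
values. So we only have to see that the composite of two admissible pairs is
admissible. The category axioms are then inherited from $\Fr$.

Let $k:K\to K(P)$ and $l:L\to K(Q)$ be the $s$-equivalences given by Proposition
\ref{reduce}. Let $E$ be the bibundle from $H$ to $F$ obtained by descending
$p_P^*Q=P\times_{G_0}Q$ along $q_P$, with its surmersion
$\pi:P\times_{G_0}Q\to E$. Then
\[
j_0:K_0\times_{G_0}L_0\to E,\qquad(x,y)\mapsto\pi(k_0x,l_0y)
\]
is a surmersion, being composed of $\pi$ and base changes of $k_0$ and $l_0$.
For an arrow $(c,d):(x,y)\to(x',y')$ of $K\times_GL$, with $g=pc=nd$, we have
\[
j_0(x',y')=\pi\bigl((qc,g)k_0x,\,(g,md)l_0y\bigr)=(qc,md)\,j_0(x,y).
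\]
So $j_0$ extends to a functor $j:K\times_GL\to K(E)$ with $p_Ej=mp'$ and
$q_Ej=qn'$. Proposition \ref{reduce}(ii) shows that the composite is admissible.

(iii) Regard $G\mapsto G\gZ$ as a functor to the category of ordinary groupoids
and isomorphism classes of functors, in which the invertible arrows are the
equivalences. By Proposition \ref{germs} it inverts the $s$-equivalences, so it
factors through $\Fr$. If $\gamma(f)$ is invertible, every $f\gZ$ is therefore
an equivalence, and so is $f$.

Conversely, let $f$ be an equivalence with holograph $(p,q)$. Since
$\gamma(p)=\gamma(f)\gamma(q)$, every $p\gZ$ is an equivalence, and so is $p$.
As $p_0=\varepsilon(f)$ is a surmersion, $p$ is an $s$-equivalence. Hence
$\gamma(f)=\gamma(p)\gamma(q)^{-1}$ is invertible.

(iv) By (iii) the class is invertible iff $p$ is an equivalence. In that case
$p_0\beta=\varepsilon(p)A(p)$ is a surmersion, because $p$ is an exactor. So
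$p_0$ is a surmersion by (S1).

(v) All four kinds of equivalence are invertible in $\Fr$. By (ii) and (iv), an
isomorphism of $\Fr$ is a meriedric equivalence and is represented by two
$s$-equivalences. It remains to replace an $s$-equivalence $f:K\to G$ by
$i$-equivalences. We may assume that $K_0$ has a point $x_0$. Let $M$ be the
product of $G$ with the pair groupoid $K_0\times K_0$. The functors
\[
K\to M,\quad c\mapsto(fc,\beta c,\alpha c);\qquad
G\to M,\quad g\mapsto(g,x_0,x_0)
\]
are embeddings, the first because $T(f)$ is a diffeomorphism. Their composites
with the $s$-equivalence $M\to G$ are $f$ and $\id_G$. So they are equivalences,
by Proposition \ref{germs}.
\end{proof}

\begin{rem}
None of the following is needed above. These points compare our formulation with
the variants found in the literature.
\begin{itemize}
\item[(i)] The bibundle $E$ is $(P\times_{G_0}Q)/G$ for the diagonal action, and
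$\Phi(E)=\Phi(Q)\Phi(P)$. So $\Fr$ is also the category of bibundles under the
tensor product, whose associativity and units are here consequences.

\item[(ii)] Let $p,q$ be exactors with common source $K$ and kernels $N,R$. The
multiplication $N\times_{K_0}R\to K$ is the base change of $A(u)$ along the
surmersion $A(p)$. So $u$ is an exactor (an actor) iff multiplication is a
surmersion (a diffeomorphism). Inversion exchanges $N$ and $R$, so the same
holds for the restriction of $q$ to $N$. For an admissible pair,
$N\cap R=\Ker k=K_0\times_PK_0$ consists of units iff the pair is irreducible.
These are the other forms of Definition \ref{defmero} given in \cite{P89}.

\item[(iii)] In \cite{P89} the equivalence classes are formed among all couples
of exactors. This gives the same meromorphisms. Suppose that $k$ is an
$s$-equivalence and $(pk,qk)$ is admissible. Then $q$ is an $s$-equivalence by
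Proposition \ref{germs} and (S1). Also $p$ and $u$ are exactors, by (E3) applied
to $k$ and to its restriction $\Ker(qk)\to\Ker q$.

\item[(iv)] In \cite{P89} the irreducible pair is also called a terminal object
of its class. This has to be read in the sense of Theorem \ref{main}(i), since
$k$ need not be unique. If $H$ is a point and $G=\mathbb Z/2$, then $K(P)$ is
the pair groupoid of two points, and exchanging them preserves $p_P$ and $q_P$.
\end{itemize}
\end{rem}

\section{Application to discrete groups.}\label{sec:pi}

A \emph{plurigroup} is a groupoid with $\alpha=\beta$. The following is Theorem
11.1 of \cite{P89}. We do not take up the comparison, made there, with the
fundamental group of van Est and Haefliger.

\begin{thm}
The discrete plurigroups form a reflective full subcategory of $\Fr$.
\end{thm}

\begin{proof}
Let $H$ be a smooth groupoid. Replacing it by the groupoid induced on a cover by
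charts, which is isomorphic to it in $\Fr$, we may assume that $H_0$ is a
disjoint union of open balls. Let $\Pi$ be the discrete groupoid whose objects
are the components of $H_0$, with one generator for each component $\bar h$ of
the manifold $H$, and with the relations $\overline{h'}\,\bar h=\overline{h'h}$.
Let $\rho:H\to\Pi$ be the functor $h\mapsto\bar h$.

Let $D$ be a discrete groupoid. For a bibundle from $H$ or $\Pi$ to $D$, the map
$a$ is a surjective covering, so it has a section. By Corollary \ref{holo},
$\Fr(H,D)$ and $\Fr(\Pi,D)$ are the sets of isomorphism classes of smooth
functors into $D$. Such functors, and the smooth natural transformations between
them, are locally constant. They therefore factor uniquely through $\rho$, and
$\gamma(\rho)$ induces a bijection $\Fr(\Pi,D)\to\Fr(H,D)$. Finally, keeping one
object in each orbit of $\Pi$ gives a discrete plurigroup, which is isomorphic
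to $\Pi$ in $\Fr$ by Theorem \ref{main}(iii).
\end{proof}

\appendix
\section{Comments on earlier work}

\subsection{Other proofs.}
The closest proofs go through the category of bibundles, studied by Mr\v cun
\cite{Mr}; see Moerdijk--Mr\v cun \cite{MM} and Lerman
\cite[Proposition 3.39]{L}, whose argument is the one relied on in the recent
paper \cite{S}. One constructs the tensor product, checks associativity and
units, checks that $f\mapsto f^*U_G$ is a functor, and inverts the bibundle of
an equivalence. Only then does one prove that the resulting functor from the
localization is full and faithful.

Our proof shares one step with these, because the gluing in Proposition
\ref{descent} is the one which makes a tensor product a manifold. All the other
steps just listed are replaced by the identities \eqref{one}--\eqref{three}.

A second route, followed by del Hoyo \cite{dH}, composes spans by homotopy
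pullbacks and then relates them to bibundles. Roberts \cite{R} and Meyer--Zhu
\cite{MZ} use anafunctors and obtain stronger, bicategorical statements. The
route of \cite{P89} composes admissible pairs and reaches the irreducible one by
dividing $K$ by $\Ker p\cap\Ker q$. In Proposition \ref{reduce} this quotient is
already at hand as $K(P)$.

\subsection{Borrowed ideas.}
The statements, and the notions of actor, exactor, holograph and irreducible
fraction, are due to Pradines. The groupoid $K(P)$ and the isomorphism
\eqref{three} are standard; they appear in the proofs above, and in another
setting as Jardine's canonical cocycle of a torsor \cite{J}. Proposition
\ref{descent} is a known case of the Morita invariance of stacks; compare
\cite{NS}. Finding normal forms by letting words act on the candidates is van
der Waerden's device \cite{vW}, and presheaves which invert the given arrows are
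used to compute localizations in \cite[\S7.2]{C}. Testing on germs is the idea
behind the stalkwise weak equivalences of \cite{RZ}. For \'etale groupoids, the
saturation of the class of equivalences is proved in \cite{T}.

\subsection{Dictionary.}
Smooth equivalences are also called weak equivalences, essential equivalences or
Morita maps. The $s$-equivalences are the hypercovers of \cite{MZ}. Our pairs
are the anafunctors of \cite{R}, and the irreducible ones correspond to
saturated anafunctors.

\end{document}
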